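\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example*}{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
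\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title{Noetherian global families of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\U$ be a family of finite groups closed under subgroups and quotients. Pol and Strickland introduced an abelian category $\A\U$ of compatible representations of the groups $\Out(G)$ for $G\in\U$, and proved that it is locally noetherian when $\U$ is the family of abelian $p$-groups. We determine all the families with this property. The category $\A\U$ is locally noetherian if and only if $\U$ has no infinite antichain for the quotient order, and this happens if and only if the members of $\U$ are fibre products of the terms of finitely many $p$-adic towers of virtually abelian groups. The answer is the same over every nonzero noetherian coefficient ring.
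\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper classifies the global families of finite groups whose representations form a locally noetherian category. The classification has two forms: a test that involves only the quotient order on the family, and a description of the groups that can occur.

\subsection*{Global representations}
Write $\G$ for the category whose objects are the finite groups and whose morphisms are the surjective homomorphisms, taken up to conjugacy. By a \emph{family} we mean a full replete subcategory $\U\leq\G$. Fix a nonzero left noetherian ring $k$, and let $\A\U$ be the category of contravariant functors from $\U$ to left $k$-modules. It was introduced by Pol and Strickland~\cite{PS}, who take $k$ to be a field of characteristic zero. It is generated by the objects
\[ e_G=k[\U(-,G)],\qquad G\in\U, \]
and it is \emph{locally noetherian} if each $e_G$ has the ascending chain condition on subobjects. In that case we also call $\U$ a \emph{noetherian} family. The constant functor with value $k$ is denoted by $\one$.

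A family is \emph{global} if it is closed under subgroups and quotients. These are the families of global homotopy theory: for $k=\QQ$, the derived category of $\A\U$ is a model for rational $\U$-global spectra (see~\cite{BBPSW2}). A family is \emph{submultiplicative} if it contains the trivial group and is closed under subgroups and finite products.

\subsection*{Noetherian families}
Pol and Strickland proved that the family of abelian $p$-groups is noetherian, as are its subfamilies of cyclic groups and of groups of bounded exponent~\cite[Theorem 13.4]{PS}. They also observed that a family containing the trivial group and infinitely many groups of prime order is not noetherian. They left the classification problem open. To state its solution for global families we need one definition.

\begin{defn}
Let $Q$ be a finite group. An \emph{extension of $Q$} is a finite or profinite group equipped with a surjection to $Q$ whose kernel is \emph{abelian}. A \emph{tower over $Q$} is a sequence
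\[ \Gamma/N\longleftarrow\Gamma/pN\longleftarrow\Gamma/p^2N\longleftarrow\dotsb, \]
where $p$ is a prime, $\Gamma$ is an extension of $Q$ whose kernel $L$ is a finitely generated $\ZZ_p$-module, and $N$ is an open $Q$-submodule of $L$. A finite set of towers over $Q$, possibly for different primes, determines a \emph{tower family}. Its members are the fibre products
\[ G_1\times_QG_2\times_Q\dotsb\times_QG_r\qquad(r\geq0), \]
where each $G_i$ is a term of one of the towers, and repetitions are allowed.
\end{defn}

\begin{example*}
For $Q=1$ and $\Gamma=N=\ZZ_p$ we obtain the abelian $p$-groups. For $Q=C_2$ and $\Gamma=\ZZ_p\rtimes\{\pm1\}$ with $N=\ZZ_p$, we obtain the generalized dihedral groups $A\rtimes\{\pm1\}$, where $A$ is any abelian $p$-group. If $\Gamma$ is finite and $N=0$, then the tower is constant.
\end{example*}

An \emph{antichain} is a set of finite groups none of which is isomorphic to a quotient of another. Our main theorem combines Lemma~\ref{lem-necessary}, Corollary~\ref{cor-towers} and Theorem~\ref{thm-structure}.

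\begin{thm}\label{thm-main}
For a global family $\U$, the following are equivalent.
\begin{itemize}
\item[(a)] The category $\A\U$ is locally noetherian.
\item[(b)] The object $\one\in\A\U$ is noetherian.
\item[(c)] The family $\U$ contains no infinite antichain.
\item[(d)] The family $\U$ is contained in a finite union of tower families.
\end{itemize}
Moreover, (d) implies (a) for every family $\U$, global or not.
\end{thm}

Thus the noetherian property of a global family does not depend on $k$, and it forces the groups in the family to have abelian subgroups of uniformly bounded index. Over a field of characteristic zero it implies that every finitely generated object satisfies central stability, by~\cite[Section 14]{PS}.

For families closed under products the answer is simpler, and closure under quotients is not needed. This is proved in Section~\ref{sec-submult}.

\begin{thm}\label{thm-submult}
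A submultiplicative family is noetherian if and only if it consists of abelian groups whose orders involve only finitely many primes in total.
\end{thm}

For instance, the family of all $p$-groups is not noetherian, and neither is the family of groups of exponent dividing $p^n$ when $p^n>2$. On the other hand, there are many noetherian global families of nonabelian groups. Recall that a \emph{section} of a group is a quotient of a subgroup.

\begin{thm}\label{thm-examples}
Fix a prime $p$ and a finite group $Q$.
\begin{itemize}
\item[(a)] The global family of extensions of sections of $Q$ by elementary abelian $p$-groups is noetherian if and only if the Sylow $p$-subgroups of $Q$ are cyclic.
\item[(b)] The global family of extensions of sections of $Q$ by finite abelian $p$-groups is noetherian if and only if $p$ does not divide $|Q|$.
\end{itemize}
\end{thm}

The proof is in Section~\ref{sec-examples}, where we also show that neither closure hypothesis can be dropped from Theorem~\ref{thm-main}. There is a family closed under quotients that satisfies (c) but not (a), and there is a family closed under subgroups that satisfies (a) but not (d). We do not know whether (c) implies (a) for all families closed under subgroups.

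\subsection*{The method}
Most of the work lies in the implication from (c) to (d). Section~\ref{sec-abelian} shows that (c) forces every group in $\U$ to be an extension of one of finitely many groups $Q$. We then study the indecomposable $Q$-modules that occur in the kernels. In bounded exponent there are only finitely many (Section~\ref{sec-bounded}). In large exponent, a Sylow subgroup of $Q$ must act through a cyclic or generalized quaternion group, and this confines the extensions to finitely many towers (Section~\ref{sec-large}). The classification of finite simple groups is not used.

\subsection*{Related work}
The case of elementary abelian $p$-groups is the noetherian theorem for VI-modules, due to Gan--Li~\cite{GL} in characteristic zero and to Putman--Sam~\cite{PuS} and Sam--Snowden~\cite{SS} in general. The closest earlier result is~\cite[Theorem 13.4]{PS}. Our proof that (d) implies (a) adapts the Gr\"obner method of~\cite{SS}, with the weighted ordered surjections used in~\cite{PS}. For the converse we rely on the preprojective partitions of Auslander--Smal\o~\cite{AS}, and we borrow the induction argument that D.~G.~Higman used for groups with cyclic Sylow subgroups~\cite{DH}.

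The derived category of $\A\U$ has since been studied by Barrero, Barthel, Pol, Strickland and Williamson~\cite{BBPSW1,BBPSW2}, and noetherian families are the setting of work of Xu~\cite{Xu1,Xu2}. As far as we know, these developments have not addressed the classification. For general categories, Ai and Shi~\cite{AiShi} recently deduced the noetherian property from a well-quasi-ordering of all finitely coloured objects. They also showed that the graph minor category is not noetherian, although its objects are well-quasi-ordered. The equivalence of (a) and (c) is therefore not a formal fact.

\section{Preliminaries}

We begin with the order-theoretic facts that will be used throughout.

A quasi-ordered set is \emph{well-quasi-ordered}, or \emph{wqo}, if every sequence $x_1,x_2,\dotsc$ has $x_i\leq x_j$ for some $i<j$. In a wqo set, every sequence has an infinite nondecreasing subsequence, and the downward closed subsets satisfy the descending chain condition. Finite products of wqo sets are wqo. By Higman's lemma~\cite{GH}, so is the set of finite words in a wqo alphabet, where $w\leq w'$ means that $w$ is termwise below a subword of $w'$.

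We order finite groups by declaring that $H$ lies below $G$ if there is a surjection $G\to H$. A finite group has only finitely many quotients, so a family is wqo if and only if it contains no infinite antichain.

\begin{lemma}\label{lem-necessary}
Suppose that $e_G\in\A\U$ is noetherian. Then for every sequence of morphisms $\phi_i\colon T_i\to G$ in $\U$, there are $i<j$ such that $\phi_j$ factors through $\phi_i$. In particular, if $1\in\U$ and $\one=e_1$ is noetherian, then $\U$ is wqo.
\end{lemma}
\begin{proof}
The morphisms that factor through one of $\phi_1,\dotsc,\phi_n$ span a subobject of $e_G$. If the conclusion fails, these subobjects increase strictly with $n$.
\end{proof}

For profinite groups and modules, homomorphisms are continuous and generation is topological. A finitely generated profinite group has only finitely many homomorphisms to a given finite group. The kernel of an extension of $Q$ is a $Q$-module under conjugation, and a homomorphism over $Q$ restricts to a $Q$-linear map of kernels.

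\begin{lemma}\label{lem-limit}
Let $\U$ be a wqo global family, and let $G_1,G_2,\dotsc$ be extensions of $Q$ that lie in $\U$ and are each generated by $d$ elements. After passing to a subsequence, there are surjections $G_1\leftarrow G_2\leftarrow\dotsb$ over $Q$. The inverse limit $\Gamma$ is an extension of $Q$ generated by $d$ elements, and all finite quotients of closed subgroups of $\Gamma$ lie in $\U$.
\end{lemma}
\begin{proof}
As $\U$ is wqo, we may assume that there are surjections $G_1\leftarrow G_2\leftarrow\dotsb$, not necessarily over $Q$. By compactness, the limit $\Gamma$ is generated by $d$ elements. Hence infinitely many of the composites $\Gamma\to G_i\to Q$ coincide, and we keep only those indices. A finite quotient of a closed subgroup of $\Gamma$ is a section of some $G_i$.
\end{proof}

The \emph{rank} of a finite abelian group is its minimal number of generators. We use Schreier's bound, that a subgroup of index $m$ in a group with $d$ generators has at most $md$ generators. We also need the following observation.

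\begin{lemma}\label{lem-character}
If $Y$ is a nontrivial subgroup of a finite abelian $p$-group $Z$, then some character of $Z$ is nontrivial on $Y$ and has order equal to the exponent of $Z$.
\end{lemma}
\begin{proof}
Each of the two conditions fails on a proper subgroup of the character group, and no group is a union of two proper subgroups.
\end{proof}

\section{Tower families are noetherian}

In this section we prove that (d) implies (a). It costs nothing to treat a somewhat larger class of families.

\begin{construction}\label{con-semidirect}
Suppose we are given the following data.
\begin{itemize}
\item A finitely generated profinite group $\Gamma$, and a set $\N$ of open normal subgroups that is wqo under reverse inclusion.
\item Finitely generated profinite $\Gamma$-modules $L_1,\dotsc,L_s$, each with a descending sequence of open submodules. We write $L_j(0)\leftarrow L_j(1)\leftarrow\dotsb$ for the quotients.
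\end{itemize}
The associated \emph{semidirect family} consists of the groups isomorphic to
\begin{equation}\label{eq-semidirect}
T=\Bigl(\bigoplus_{x\in X}L_{j(x)}(n(x))\Bigr)\rtimes\Gamma/N,
\end{equation}
where $X$ is a finite set with functions $j\colon X\to\{1,\dotsc,s\}$ and $n\colon X\to\NN$, and $N\in\N$ acts trivially on all the summands.
\end{construction}

\begin{theorem}\label{thm-groebner}
Every family $\U$ contained in a finite union of semidirect families is noetherian.
\end{theorem}
\begin{proof}
Suppose that $M_1<M_2<\dotsb$ is a strictly ascending chain in $e_G$. For $T\in\U$, let $P_i(T)$ be the preimage of $M_i(T)$ in $k[\Epi(T,G)]$, where $\Epi$ denotes the set of surjective homomorphisms. Choose $T_i\in\U$ with $P_i(T_i)\neq P_{i+1}(T_i)$. There is an infinite set $I$ of indices for which the $T_i$ lie in a single semidirect family. For $i\in I$, write $T_i$ as in~\eqref{eq-semidirect}, with index set $X_i$ and subgroup $N_i$. Order $X_i$ totally in such a way that $n$ is nondecreasing.

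Fix total orders on the finite sets
\[ D_0=\Hom(\Gamma,G),\qquad D=\coprod_j\Hom(L_j\rtimes\Gamma,G). \]
A homomorphism $\phi\colon T_i\to G$ gives an element $\phi_0\in D_0$, and elements $\phi_x\in D$ for $x\in X_i$, by composition with the evident maps from $\Gamma$ and $L_{j(x)}\rtimes\Gamma$ to $T_i$. The \emph{code} $(\phi_0,(\phi_x)_{x\in X_i})$ determines $\phi$. We order $\Epi(T_i,G)$ lexicographically by codes.

For a submodule $P\leq k[\Epi(T_i,G)]$, let $\lc(P,\phi)$ be the left ideal formed by the coefficients of $\phi$ in those elements of $P$ that involve no homomorphism greater than $\phi$. By induction on the leading term, two nested submodules with the same ideals $\lc$ are equal. We can therefore choose $\phi^i\in\Epi(T_i,G)$ with
\[ \lc(P_i(T_i),\phi^i)<\lc(P_{i+1}(T_i),\phi^i). \]

For $x\in X_i$, put $\epsilon(x)=1$ if $x$ is the first place at which the letter $\phi^i_x$ occurs, and $\epsilon(x)=0$ otherwise. Form the word
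\[ w_i=\bigl((\phi^i_x,\epsilon(x),n(x))\bigr)_{x\in X_i} \]
in the wqo alphabet $D\times\{0,1\}\times\NN$, where the first two factors are ordered by equality. After shrinking $I$ we may assume that $\phi^i_0$ and the set $\{\phi^i_x\mid x\in X_i\}$ do not depend on $i$, that the $N_i$ descend, and that the $w_i$ are nondecreasing.

Let $i<i'$ in $I$. There is a strictly increasing map $\psi\colon X_i\to X_{i'}$ that preserves the letters and $\epsilon$, and satisfies $n(\psi(x))\geq n(x)$. Define $\sigma\colon X_{i'}\to X_i$ as follows. Put $\sigma(\psi(x))=x$. If $y$ is not in the image of $\psi$, let $\sigma(y)$ be the first place $x\in X_i$ with $\phi^i_x=\phi^{i'}_y$. In that case $\psi(x)$ is the first place in $X_{i'}$ that carries this letter, so $\psi(x)<y$ and $n(y)\geq n(\psi(x))\geq n(x)$. Thus $\sigma$ is a surjection that preserves the letters, and hence preserves $j$. It satisfies
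\[ n(\sigma(y))\leq n(y),\qquad\min\sigma^{-1}\{x\}=\psi(x). \]

Let $f\colon T_{i'}\to T_i$ be the surjection that projects $\Gamma/N_{i'}$ to $\Gamma/N_i$, and projects the summand indexed by $y$ to the summand indexed by $\sigma(y)$. For any $\phi\colon T_i\to G$, the code of $\phi f$ is $(\phi_0,(\phi_{\sigma(y)})_y)$. In particular $\phi^if=\phi^{i'}$. Moreover, $y<\psi(x)$ implies $\sigma(y)<x$. So if two codes first differ at $x$, then after composition with $f$ they first differ at $\psi(x)$, in the same way. Hence $f^*$ is strictly increasing, and
\[ \lc(P_i(T_i),\phi^i)<\lc(P_{i+1}(T_i),\phi^i)\leq\lc(P_{i'}(T_{i'}),\phi^{i'}). \]
This gives an infinite strictly ascending chain of left ideals in $k$, which is impossible.
\end{proof}

\begin{corollary}\label{cor-towers}
Every family contained in a finite union of tower families is noetherian.
\end{corollary}
\begin{proof}
Fix towers $(\Gamma_j/p_j^nN_j)_n$ over $Q$ for $1\leq j\leq s$, and let $L_j$ be the kernel of $\Gamma_j\to Q$. A finite set of towers has finitely many subsets, so it suffices to show that the fibre products $T$ that use each of these towers at least once lie in one semidirect family.

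Let $\Gamma$ be the fibre product of the $\Gamma_j$ over $Q$. Let $\N$ consist of the subgroups $\prod_jp_j^{m_j}N_j$, which is wqo because $\NN^s$ is wqo. Put $L_j(n)=L_j/p_j^nN_j$. For each $j$, select a factor of $T$ from the $j$-th tower whose index $m_j$ is as large as possible. Projection to the selected factors is a surjection $T\to\Gamma/\prod_jp_j^{m_j}N_j$, and the maps in the towers give a section. Its kernel is the direct sum of the modules $L_j(n)$ belonging to the other factors. So $T$ has the form~\eqref{eq-semidirect}.
\end{proof}

\section{Submultiplicative families}\label{sec-submult}

In this section we prove Theorem~\ref{thm-submult}. The antichains constructed here will be needed again in the next section.

\begin{proposition}\label{prop-powers}
If $H$ is a nonabelian finite group, then there is an infinite antichain consisting of subgroups of direct powers of $H$.
\end{proposition}
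\begin{proof}
We may assume that all proper subgroups of $H$ are abelian. By Miller--Moreno~\cite{MM}, there are then two cases. In each we construct subgroups $H_n\leq H^n$ of increasing order, with no surjection $H_n\to H_m$ for $4\leq m<n$.

In the first case $H$ is a $p$-group with $|H'|=p$ and $H/Z\simeq\FF_p^2$, where $Z=Z(H)$. Put $H_n=\{(h_i)\mid h_1\dotsm h_n\in Z\}$ for $n\geq4$. The centre of $H_n$ is $Z^n$, and
\[ U_n=H_n/Z^n=\{(u_i)\in(\FF_p^2)^n\mid\textstyle\sum_iu_i=0\} \]
has dimension $2n-2$. The commutator $U_n\times U_n\to(H')^n$ has as components $n$ alternating forms $\omega_1,\dotsc,\omega_n$. A linear combination of these with exactly $s$ nonzero coefficients has rank $2s$ if $s<n$, and rank at least $2n-4$ if $s=n$. So the $\omega_i$ are independent, $H_n'=(H')^n$, and the only combinations of rank two are the multiples of a single $\omega_i$.

A surjection $H_n\to H_m$ induces surjections $U_n\to U_m$ and $H'_n\to H'_m$. Pullback therefore gives a linear injection from the span of the forms on $U_m$ to the span of the forms on $U_n$, and it preserves rank. It must send $\omega_1,\dotsc,\omega_m$ to nonzero multiples of $m$ distinct forms $\omega_i$. As $m<n$, the pullback of $\omega_1+\dotsb+\omega_m$ has rank $2m$. This exceeds $\dim U_m$, a contradiction.

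In the second case $H=V\rtimes C$, where $V$ is an elementary abelian $p$-group and $C$ is a cyclic $q$-group with $q\neq p$, acting irreducibly and nontrivially through a surjection $\chi\colon C\to\ZZ/q$. Put
\[ H_n=V^n\rtimes\{(c_i)\in C^n\mid\textstyle\sum_i\chi(c_i)=0\}. \]
For $n\geq3$ the $n$ copies of $V$ are simple $H_n$-modules with different kernels, so every submodule of $V^n$ is a sum of some of them. A surjection $H_n\to H_m$ maps the Sylow subgroup $V^n$ onto $V^m$, so it identifies $V^m$ with a sum of $m$ of these copies. As $m<n$, the group $H_n$ acts on that sum through a group of order $q^m$. But $H_m$ acts on $V^m$ through a group of order $q^{m-1}$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-submult}]
A noetherian submultiplicative family is wqo by Lemma~\ref{lem-necessary}, so it consists of abelian groups by Proposition~\ref{prop-powers}. Only finitely many primes occur, because the groups of prime order form an antichain. Conversely, the abelian groups involving a given finite set of primes form a tower family over the trivial group.
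\end{proof}

\section{Abelian subgroups of bounded index}\label{sec-abelian}

We now begin the proof that (c) implies (d).

\begin{hypothesis}
In Sections~\ref{sec-abelian}--\ref{sec-large}, $\U$ is a wqo global family. A quantity is \emph{bounded} if it has an upper bound depending only on $\U$ and on the data that have been fixed.
\end{hypothesis}

The simple groups form an antichain, so $\U$ contains only finitely many of them. In particular, only finitely many primes divide the orders of its members. A nonabelian group is \emph{just nonabelian} if all its proper quotients are abelian. These groups also form an antichain, so those in $\U$ have bounded order.

We will use two classical results. By Isaacs--Passman, a finite group whose irreducible complex characters have degree at most $d$ has an abelian subgroup of index bounded in terms of $d$~\cite[Theorem 12.23]{IsC}. By Chermak--Delgado, a finite group with an abelian subgroup of index $m$ has a characteristic abelian subgroup of index at most $m^2$~\cite[Theorem 1.41]{IsG}.

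\subsection*{Groups of prime power order}

\begin{lemma}\label{lem-abelianization}
If $H\in\U$ is a nonabelian $p$-group, then $H/H'$ has bounded exponent.
\end{lemma}
\begin{proof}
Factoring out a normal subgroup of $H$ that has index $p$ in $H'$, we may assume that $|H'|=p$. The centre $Z$ then contains $H'$ and all $p$-th powers. Let $\lambda$ be a character of $Z$ as in Lemma~\ref{lem-character}, with $Y=H'$. Since $H'\cap\ker\lambda=1$, the centre of $H/\ker\lambda$ is the cyclic group $Z/\ker\lambda$. Every nontrivial normal subgroup of $H/\ker\lambda$ therefore contains the derived subgroup, so this quotient is just nonabelian. This bounds the exponent of $Z$, and hence that of $H$.
\end{proof}

For an element $z$ of order $p$, write $\nu_z=1+z+\dotsb+z^{p-1}$. We use additive notation for abelian normal subgroups.

\begin{lemma}\label{lem-norm}
Let $S\in\U$ be a $p$-group with an abelian normal subgroup $B=C_S(B)$.
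\begin{itemize}
\item[(a)] If $z\in S/B$ has order $p$, then $\nu_zB$ has bounded exponent.
\item[(b)] If $S/B$ has a subgroup $E\simeq C_p^2$, then $B$ has bounded exponent.
\end{itemize}
\end{lemma}
\begin{proof}
The preimage $H$ of $\langle z\rangle$ is nonabelian, with $H'=(z-1)B$. As $\nu_zB$ is a quotient of $B/(z-1)B\leq H/H'$, part (a) follows from Lemma~\ref{lem-abelianization}. For (b), let $z_0,\dotsc,z_p$ generate the subgroups of order $p$ in $E$. In $\ZZ E$ we have $p=\sum_i\nu_{z_i}-\sum_{g\in E}g$, and the last sum is a multiple of $\nu_{z_0}$. Thus $pB\leq\sum_i\nu_{z_i}B$.
\end{proof}

\begin{lemma}\label{lem-class}
Let $S\in\U$ be a $p$-group with a normal subgroup $V$ such that $V$ and $E=S/V$ are elementary abelian. Let $J$ be the augmentation ideal of $\FF_pE$. Then $J^\ell V=0$ for some bounded $\ell$.
\end{lemma}
\begin{proof}
Let $n\geq1$, put $m=n+np^n$, and suppose that $J^{(p-1)m}V\neq0$. We will bound $n$.

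Choose a basis $x_1,x_2,\dotsc$ of $E$ and put $t_i=x_i-1$. Since $t_i^p=0$, we can renumber so that $t_1\dotsm t_mV\neq0$. Each $t_i$ is nilpotent, so the subspaces $t_1\dotsm t_jV$ for $n\leq j\leq m$ decrease strictly. Hence $\dim(t_1\dotsm t_nV)>np^n$.

Let $E_0=\langle x_1,\dotsc,x_n\rangle$, and let $D\leq S$ be generated by lifts of these $n$ elements. The subgroup $W=D\cap V$ is normal in $VD$ and has dimension at most $np^n$. Therefore
\[ (V/W)\rtimes E_0=VD/W\in\U,\qquad t_1\dotsm t_n(V/W)\neq0. \]
Let $E_0$ act on the dual space $(V/W)^*$ by transposes, and choose an element of it that is not killed by $t_1\dotsm t_n$. The submodule that it generates is isomorphic to a quotient algebra $R$ of $\FF_pE_0$, whose maximal ideal satisfies $\gm^n\neq0$. Renumber so that $t_1,\dotsc,t_s$ give a basis of $\gm/\gm^2$. They generate $\gm$, so $\gm^{s(p-1)+1}=0$ and $n\leq s(p-1)$.

The module $Y=(R/\gm^2)^*$ is a subquotient of $V/W$. It has a basis $y_0,\dotsc,y_s$ with $t_iy_j=\delta_{ij}y_0$ for $1\leq i\leq s$. So $Y\rtimes\langle x_1,\dotsc,x_s\rangle$ is an extraspecial group of order $p^{2s+1}$ that lies in $\U$. Such a group is just nonabelian, so $s$ and $n$ are bounded.
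\end{proof}

\begin{proposition}\label{prop-p-groups}
Every $p$-group in $\U$ has a characteristic abelian subgroup of bounded index.
\end{proposition}
\begin{proof}
First consider $p$-groups in $\U$ whose class and exponent are at most some fixed numbers. A nontrivial irreducible character of such a group factors through a quotient $P$ with cyclic centre. If $P$ has class $c$, then the last nontrivial term $\gamma_c(P)$ of its lower central series is cyclic, and it meets every nontrivial normal subgroup nontrivially. So $|\gamma_c|$ drops in every proper quotient, and the groups $P$ with given values of $c$ and $|\gamma_c(P)|$ form an antichain. Only finitely many values are possible, so the groups $P$ have bounded order. The character degrees are therefore bounded, and the two classical results prove the claim in this case.

Now let $P\in\U$ be any $p$-group. Let $B$ be an abelian normal subgroup of largest order, so that $B=C_P(B)$. Let $S_1/B$ be a maximal abelian normal subgroup of $P/B$. Then $P/S_1$ embeds in $\Aut(S_1/B)$, so by Chermak--Delgado it suffices to bound $|S_1/B|$. If $S_1\neq B$ then $S_1$ is nonabelian, so $S_1/B$ has bounded exponent by Lemma~\ref{lem-abelianization}.

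It remains to bound the order of the largest elementary abelian subgroup $S/B$ of $S_1/B$, and we may assume that it has rank at least two. Then $B$ has bounded exponent $p^a$ by Lemma~\ref{lem-norm}(b). Let $J$ be the augmentation ideal of $\ZZ[S/B]$. Lemma~\ref{lem-class}, applied to $S/pB$, gives $J^\ell B\leq pB$, so $J^{a\ell}B=0$. Thus $S$ has bounded class and exponent, and by the first paragraph it has a characteristic abelian subgroup of bounded index. This subgroup is normal in $P$, so its order is at most $|B|$. Hence $|S/B|$ is bounded.
\end{proof}

\subsection*{Arbitrary groups}
Write $F(G)$ for the Fitting subgroup, $E(G)$ for the layer, and $F^*(G)=F(G)E(G)$. Recall that $C_G(F^*(G))\leq F(G)$; see~\cite[Chapter 9]{IsG}.

\begin{lemma}\label{lem-coprime}\leavevmode
\begin{itemize}
\item[(a)] For $G\in\U$, the order of $E(G)$ is bounded.
\item[(b)] Let $V$ be an elementary abelian $p$-group on which a $q$-group $B$ acts faithfully, where $q\neq p$. If $V\rtimes B\in\U$, then $|B|$ is bounded.
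\end{itemize}
\end{lemma}
\begin{proof}
The quotient of $E(G)$ by its centre is a product of nonabelian simple groups. They come from a finite list, and each occurs a bounded number of times by Proposition~\ref{prop-powers}. As $E(G)$ is perfect, Schur's theorem now bounds its order. This proves (a).

For (b), Proposition~\ref{prop-p-groups} lets us assume that $B$ is abelian. If $1\neq C\leq B$ is cyclic, then $V$ has a simple $C$-summand $V_0$ on which $C$ acts faithfully. The group $V_0\rtimes C$ is just nonabelian, so $|C|$ is bounded. If $C_q^n\leq B$, then $V$ has simple $C_q^n$-summands $V_1,\dotsc,V_n$ whose kernels are $n$ independent hyperplanes. Thus $\U$ contains
\[ (V_1\oplus\dotsb\oplus V_n)\rtimes C_q^n\simeq\prod_i(V_i\rtimes C_q). \]
The factors are just nonabelian, so they come from a finite list, and Proposition~\ref{prop-powers} bounds $n$.
\end{proof}

\begin{theorem}\label{thm-virtually-abelian}
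Every group in $\U$ has an abelian normal subgroup of bounded index.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop-p-groups}, the group $F(G)$ has a characteristic abelian subgroup of bounded index. So we need only bound $|G:F(G)|$. By a theorem of Gasch\"utz~\cite[III.4]{Hu}, the group $F(G)/\Phi(G)$ equals $F(G/\Phi(G))$, and it is a product of abelian minimal normal subgroups of $G/\Phi(G)$. We may thus assume that each $V=O_p(G)$ is a semisimple $\FF_pG$-module.

The group $\bar G=G/C_G(V)$ then has $O_p(\bar G)=1$. If $B$ is a Sylow $q$-subgroup of $G$ with $q\neq p$, then $VB/C_B(V)=V\rtimes(B/C_B(V))$ lies in $\U$. By Lemma~\ref{lem-coprime}(b), the Sylow $q$-subgroups of $\bar G$ have bounded order. Together with Lemma~\ref{lem-coprime}(a), this bounds $|F^*(\bar G)|$, and hence $|\bar G|$.

So the centralizers of all the groups $O_p(G)$ have bounded index in $G$, as does the centralizer of $E(G)$. Their intersection is $C_G(F^*(G))$, which lies in $F(G)$.
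\end{proof}

\section{Modules of bounded exponent}\label{sec-bounded}

Fix a finite group $Q$. Let $\M$ be the class of $Q$-modules that occur as the kernel of an extension of $Q$ lying in $\U$. It is closed under quotients, and so under direct summands. In this section we show that it has only finitely many indecomposable members of any given exponent. All modules are finite.

Let $\Lambda$ be a finite ring. It has \emph{finite representation type} if it has only finitely many indecomposable modules up to isomorphism. Define classes $\mathcal P_0,\mathcal P_1,\dotsc$ of indecomposable modules recursively. Let $\mathcal R_n$ consist of the indecomposables outside $\mathcal P_0\cup\dotsb\cup\mathcal P_{n-1}$, and let $\mathcal P_n$ consist of those $X\in\mathcal R_n$ such that every surjection to $X$ from a direct sum of members of $\mathcal R_n$ splits. Auslander and Smal\o~\cite{AS} proved, for any Artin algebra, that $\mathcal P_n$ is finite up to isomorphism and that every member of $\mathcal R_n$ is a quotient of a direct sum of members of $\mathcal P_n$.

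If $\Lambda$ has infinite representation type, we can therefore choose $X_n\in\mathcal P_n$ for every $n$. By Krull--Schmidt,
\begin{equation}\label{eq-AS}
X_i\text{ is not a quotient of any direct power of }X_j\text{ for }i<j.
\end{equation}

\begin{lemma}\label{lem-finite-type}
Let $\Lambda$ be a finite quotient ring of $\ZZ Q$. If $X\rtimes Q\in\U$ for all $\Lambda$-modules $X$, then $\Lambda$ has finite representation type.
\end{lemma}
\begin{proof}
Otherwise, take a sequence as in~\eqref{eq-AS}. After passing to a subsequence, a single quotient $\bar Q$ of $Q$ acts faithfully on all the $X_i$. Put $r=|\bar Q|$ and $T_i=X_i^r\rtimes\bar Q\in\U$. If $g\in T_i$ is not in $X_i^r$, then its centralizer in $X_i^r$ has index at least $2^r>r$. So $X_i^r$ is the only abelian subgroup of $T_i$ of index at most $r$. Every surjection $T_j\to T_i$ therefore maps $X_j^r$ onto $X_i^r$, and induces an automorphism of $\bar Q$.

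Pass to a subsequence with surjections $T_0\leftarrow T_1\leftarrow\dotsb$. Two of the composites to $T_0$ induce the same automorphism of $\bar Q$. Hence for some $i<j$ the map $T_j\to T_i$ induces the identity. It restricts to a $Q$-linear surjection $X_j^r\to X_i^r$, contradicting~\eqref{eq-AS}.
\end{proof}

\begin{lemma}\label{lem-ext}
Fix an integer $r$ and nonzero $Q$-modules $Y_1,\dotsc,Y_s$. Let $X$ be an indecomposable $Q$-module with a submodule $B$ of rank at most $r$, such that $X/B$ is a direct sum of copies of the $Y_i$. Then $|X/B|$ is bounded.
\end{lemma}
\begin{proof}
The group $\Ext^1_{\ZZ Q}(Y_i,B)$ is killed by $|Y_i|$, and it is a subquotient of a power of $B$ that depends only on $Y_i$. So its order is at most some number $b_i$ independent of $B$. If $Y_i$ occurs more than $b_i$ times in $X/B$, then the extension class of $X$ has the same component on two of the copies. It then vanishes on the antidiagonal copy of $Y_i$ in their sum. This copy lifts to a proper direct summand of $X$, which is impossible.
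\end{proof}

\begin{proposition}\label{prop-bounded}
For each $e\geq1$, the class $\M$ contains only finitely many indecomposable modules killed by $e$, up to isomorphism.
\end{proposition}
\begin{proof}
Suppose that $G_1,G_2,\dotsc$ are extensions of $Q$ in $\U$ whose kernels $A_i$ are indecomposable and killed by $e$, with $|A_i|\to\infty$. Put $\Lambda_0=(\ZZ/e)[Q]$. We may assume that for each $\rho\in\Lambda_0$, the sequence $|\rho A_i|$ either is bounded or tends to infinity. The elements of the first kind form a two-sided ideal $I$, and $|IA_i|$ is bounded. Put $\Lambda=\Lambda_0/I$.

Let $D_i\leq G_i$ be generated by one lift of each element of $Q$. By Schreier's bound, the submodule $B_i=IA_i+(D_i\cap A_i)$ has bounded order. The quotient $\bar A_i=A_i/B_i$ is a $\Lambda$-module, and
\[ \bar A_i\rtimes Q\simeq G_i/B_i\in\U. \]
Moreover, $|\rho\bar A_i|\to\infty$ for all nonzero $\rho\in\Lambda$.

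Fix $n$, and take $(\rho_1,\dotsc,\rho_n)\in\Lambda^n$ with some $\rho_j\neq0$. The proportion of tuples in $\bar A_i^n$ that satisfy $\sum_l\rho_la_l=0$ is at most $1/|\rho_j\bar A_i|$, which tends to zero. There are only finitely many such relations, so for large $i$ some tuple satisfies none of them. Thus $\Lambda^n$ embeds in $\bar A_i$.

It follows that $X\rtimes Q\in\U$ for every $\Lambda$-module $X$. By Lemma~\ref{lem-finite-type}, the ring $\Lambda$ has finite representation type. Lemma~\ref{lem-ext} now bounds $|A_i/B_i|$, a contradiction.
\end{proof}

\section{Modules of large exponent}\label{sec-large}

In this section we complete the proof of Theorem~\ref{thm-main}. For a finite abelian $p$-group $X\simeq\bigoplus_i\ZZ/p^{n_i}$, write $n_1(X)\geq n_2(X)\geq\dotsb$ for the invariants $n_i$, continued by zeros. None of them increases on passing to a subgroup or quotient.

\begin{definition}
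The group $X$ is \emph{$c$-narrow} if it has rank at most $c$, and for each $i$ we have either $n_i(X)\leq c$ or $n_i(X)\geq n_1(X)-c$.
\end{definition}

We will show that the indecomposable modules in $\M$ are uniformly narrow, and then that narrow extensions lie in finitely many towers.

\subsection*{The action of a Sylow subgroup}

\begin{lemma}\label{lem-free-action}
There is a constant $a$ with the following property. Let $S\in\U$ be a $p$-group with an abelian normal subgroup $B=C_S(B)$ such that $n_1(B)>a$. Then $S/B$ is cyclic or generalized quaternion, and $\nu_zB=0$ for every $z\in S/B$ of order $p$.
\end{lemma}
\begin{proof}
A $p$-group with no subgroup $C_p^2$ is cyclic or generalized quaternion~\cite[III.8.2]{Hu}, so the first claim follows from Lemma~\ref{lem-norm}(b).

If the second claim fails for all $a$, then for some $p$ there is a sequence of extensions of $C_p=\langle z\rangle$ in $\U$, with self-centralizing kernels $B$ such that $\nu_zB\neq0$ and $n_1(B)\to\infty$. The subgroup $\nu_zB$ is central, and has bounded exponent by Lemma~\ref{lem-norm}(a). Factoring out a subgroup of index $p$ in it, we arrange that $|\nu_zB|=p$, while still $n_1(B)\to\infty$.

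Choose a character $\lambda$ of $B$ as in Lemma~\ref{lem-character}, with $Y=\nu_zB$, and factor out the intersection of the conjugates of $\ker\lambda$. This changes neither $n_1(B)$ nor $|\nu_zB|$. The character group of $B$ is now a cyclic module over the local ring $\ZZ_p[C_p]$. So $B$ has rank at most $p$, and it has a unique minimal submodule, which must be $\nu_zB$.

By Lemma~\ref{lem-limit}, there is a $C_p$-linear surjection $B_2\to B_1$ between two of these modules that is not injective. It kills $\nu_zB_2$, so $\nu_zB_1=0$, a contradiction.
\end{proof}

For the quaternion case we need some arithmetic. Let $\HH$ be the quaternion division algebra over $\QQ_2$, with maximal order $\go$ and maximal ideal $\gp\subset\go$. The nonzero left ideals of $\go$ are the powers of $\gp$, we have $\gp^2=2\go$, and each $\gp^n/\gp^{n+1}$ has four elements. If $z$ is the central involution of $Q_8$, then
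\[ \Lambda=\ZZ_2[Q_8]/(1+z) \]
is the Lipschitz order $\ZZ_2+\gp\subset\go$. It is a local ring with maximal ideal $\gp$ and residue field $\FF_2$. The socle of a $\Lambda$-module is the submodule killed by $\gp$.

\begin{lemma}\label{lem-quaternion}\leavevmode
\begin{itemize}
\item[(a)] Every finite $\Lambda$-module $X$ has $n_4(X)\geq n_1(X)-2$.
\item[(b)] There is a constant $b\geq1$ such that $n_5(B)\leq b$ whenever the $\Lambda$-module $B$ is the kernel of an extension of $Q_8$ in $\U$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), pass to the submodule generated by an element of largest order, so that $X=\Lambda/I$. If $\go I=\gp^v$, then $\gp^{v+1}=\gp I\leq I\leq\gp^v$. With $m=\lfloor v/2\rfloor$ this gives $2^{m+1}\Lambda\leq I\leq2^{m-1}\Lambda$. As $\Lambda\simeq\ZZ_2^4$, the claim follows.

For (b), suppose that $n_5(B)$ is unbounded. Replace each extension by the subgroup generated by lifts of two generators of $Q_8$ and by generators of the five largest cyclic summands of $B$. Lemma~\ref{lem-limit} then gives an extension $\Gamma$ of $Q_8$ whose kernel $L$ is a finitely generated $\Lambda$-module with $\dim_{\QQ_2}(L\otimes\QQ)\geq5$. We factor out the torsion of $L$. All finite quotients of closed subgroups of $\Gamma$ lie in $\U$.

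Let $\Delta\leq\Gamma$ be the closed subgroup generated by lifts of two generators of $Q_8$. Then $\Delta\cap L$ is a quotient of $R\otimes\ZZ_2$, where the relation module $R$ lies in an exact sequence
\[ 0\to R\to(\ZZ Q_8)^2\to\ZZ Q_8\to\ZZ\to0 \]
(see~\cite[II.5]{Br}). The simple module $\HH$ thus occurs exactly once in $R\otimes\QQ_2\simeq\QQ_2\oplus\QQ_2Q_8$, so $\Delta\cap L$ has $\ZZ_2$-rank $0$ or $4$. In the first case, enlarge $\Delta$ by a nonzero cyclic submodule of $L$. Now $L_1=\Delta\cap L$ can be identified with a $\Lambda$-lattice in $\HH$. Choose $v\in L$ outside $L_1\otimes\QQ$. The subgroup $\Delta\cdot\Lambda v$ is an extension of $Q_8$ with kernel $L_1\oplus\Lambda v$, and $\Lambda v$ is free. By Lemma~\ref{lem-limit}, every sequence of finite quotient modules of $L_1\oplus\Lambda v$ has a subsequence in which each term is a quotient of the next. We construct a sequence with no such subsequence.

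Take $n$ large enough that $\gp^{n-2}\leq\gp L_1$, and put $Y_n=L_1/\gp^n$. Then
\[ \soc Y_n=\gp^{n-1}/\gp^n\leq\gp Y_n. \]
There are sixteen $\Lambda$-linear maps $\gp\to\soc Y_n$. If such a map has the form $r\mapsto ry$ with $y\in Y_n$, then $y\in\gp^{n-2}/\gp^n$, and the map depends only on $y$ modulo $\gp^{n-1}$. At most four maps arise in this way. Choose a map $\theta_n$ that does not, and put
\[ M_n=(Y_n\oplus\Lambda v)/\{rv-\theta_n(r)\mid r\in\gp\}. \]
This module contains $Y_n$ with index two. By the choice of $\theta_n$, no element $v+y$ with $y\in Y_n$ is killed by $\gp$. Also $\gp M_n=\gp Y_n$. Consequently
\[ \soc M_n\leq\gp M_n,\qquad\dim(M_n/\gp M_n)=\dim(L_1/\gp L_1)+1. \]

Fix $m$, and suppose that $f\colon M_n\to M_m$ is a surjection with $n$ so large that $\gp^{n-1}\leq|M_m|L_1$. Then $f$ kills $\soc Y_n$, so $\gp f(v)=0$, so $f(v)\in\gp M_m$. Hence $L_1/\gp L_1$ surjects onto $M_m/\gp M_m$, which has larger dimension. This is a contradiction.
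\end{proof}

\begin{proposition}\label{prop-narrow}
For each finite group $Q$ there is a constant $c$ such that every indecomposable module in $\M$ is $c$-narrow.
\end{proposition}
\begin{proof}
Let $G\in\U$ be an extension of $Q$ with indecomposable kernel $X$, so that $X$ is a $p$-group for some $p$. Proposition~\ref{prop-bounded} leaves only finitely many possibilities with $n_1(X)\leq a$, so assume that $n_1(X)>a$. Let $S$ be a Sylow $p$-subgroup of $G$, and let $B$ be a maximal abelian normal subgroup of $S$ containing $X$. The Sylow subgroup $P=S/X$ of $Q$ acts on $X$ through $S/B$, and Lemma~\ref{lem-free-action} applies.

Suppose first that $S/B$ is cyclic. If it is trivial, put $R=\ZZ_p$. Otherwise, put $R=\ZZ_p[S/B]/(\nu_z)$, where $z$ has order $p$; this is the ring obtained from $\ZZ_p$ by adjoining a primitive root of unity of order $|S/B|$. In both cases $R$ is a discrete valuation ring, say with uniformizer $\pi$, and $P$ acts on $X$ through $R$. So $\Res^Q_PX$ is a direct sum of modules $R/\pi^m$. As $|Q:P|$ is prime to $p$, the module $X$ is a summand of $\Ind_P^Q\Res^Q_PX$. By Krull--Schmidt, it is a summand of a single module $\Ind_P^Q(R/\pi^m)$. The latter has rank at most $|Q|$, and its nonzero invariants differ by at most one. The same is then true of $X$.

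Suppose instead that $S/B$ is generalized quaternion. It contains a copy of $Q_8$, whose central involution acts on $B$ as $-1$. Lemma~\ref{lem-quaternion} gives $n_4(X)\geq n_1(X)-2$ and $n_5(X)\leq n_5(B)\leq b$. It remains to bound the rank of $X$. The submodule $2^bX$ has rank at most four. The quotient $X/2^bX$ lies in $\M$, so by Proposition~\ref{prop-bounded} it is a direct sum of modules from a fixed finite list. Lemma~\ref{lem-ext} bounds its order, and hence the rank of $X$.
\end{proof}

\subsection*{Construction of the towers}

\begin{proposition}\label{prop-towers}
Fix $Q$, $p$ and $c$. There are finitely many towers over $Q$ such that every extension of $Q$ in $\U$ whose kernel is a $c$-narrow $p$-group is isomorphic over $Q$ to a term of one of them.
\end{proposition}
\begin{proof}
Let $\I$ be the countable set of isomorphism classes of these extensions, ordered by the existence of surjections over $Q$. It is wqo by Lemma~\ref{lem-limit}. If the claim fails, then there is a minimal downward closed subset $\J\subseteq\I$ that is not covered by finitely many towers.

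The set $\J$ is nonempty, and it is not a union of two proper downward closed subsets, so any two of its elements have an upper bound in $\J$. It therefore has a cofinal sequence $G_1\leftarrow G_2\leftarrow\dotsb$. The limit $\Gamma$ is an extension of $Q$ whose kernel $L$ is a $\ZZ_p$-module with at most $c$ generators. Every member of $\J$ has the form $\Gamma/N$ for some open submodule $N\leq L$.

Choose $s\geq c$ such that $L'=p^sL$ is torsion-free. Let $\J'\subseteq\J$ consist of the extensions whose kernel $X$ satisfies $|X/p^{s+1}X|<|L/p^{s+1}L|$. This subset is downward closed, and it omits $G_i$ for large $i$. By minimality, it is covered by finitely many towers.

Now take $\Gamma/N\in\J\setminus\J'$, and put $X=L/N$. We have $N\leq p^{s+1}L=pL'$, so the rank of $L'/N=p^sX$ equals the $\ZZ_p$-rank of $L'$. The nonzero invariants of $L'/N$ are the numbers $n_i(X)-s$ with $n_i(X)>s$. They differ by at most $c$, because $X$ is $c$-narrow and $s\geq c$. Hence
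\[ p^{n+c}L'\leq N\leq p^nL' \]
for some $n\geq0$. Thus $N=p^nN_0$ for one of the finitely many submodules $N_0$ between $p^cL'$ and $L'$. The towers $(\Gamma/p^nN_0)_n$ cover $\J\setminus\J'$, which contradicts the choice of $\J$.
\end{proof}

\begin{theorem}\label{thm-structure}
Every wqo global family is contained in a finite union of tower families.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm-virtually-abelian}, each $G\in\U$ is an extension of a group $Q$ taken from a finite list. Write the kernel as a direct sum $X_1\oplus\dotsb\oplus X_r$ of indecomposable $Q$-modules, and put $G_i=G/\bigoplus_{j\neq i}X_j$. Then
\[ G\simeq G_1\times_Q\dotsb\times_QG_r. \]
Each $G_i$ lies in $\U$ and has kernel $X_i$. Only finitely many primes occur, so Propositions~\ref{prop-narrow} and~\ref{prop-towers} show that the $G_i$ are terms of a finite set of towers that depends only on $\U$ and $Q$.
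\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume that $\U$ is nonempty. Then $\one=e_1$, so (a) implies (b). The other implications in the cycle are Lemma~\ref{lem-necessary}, Theorem~\ref{thm-structure} and Corollary~\ref{cor-towers}. The last of these has no closure hypothesis.
\end{proof}

\section{Examples and counterexamples}\label{sec-examples}

We first apply the classification to the families in Theorem~\ref{thm-examples}.

\begin{proof}[Proof of Theorem~\ref{thm-examples}]
By~\cite{DH}, the ring $\FF_pQ$ has finite representation type if and only if the Sylow $p$-subgroups of $Q$ are cyclic. If they are not cyclic, then Lemma~\ref{lem-finite-type} shows that the family in (a) is not wqo. If they are cyclic, then each section of $Q$ has only finitely many extensions by indecomposable modules over $\FF_p$. Regard these as constant towers. Decomposing the kernels as in Theorem~\ref{thm-structure} shows that condition (d) of Theorem~\ref{thm-main} holds.

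If $p$ divides $|Q|$, then the family in (b) contains the infinitely many just nonabelian groups
\[ \langle x,y\mid x^{p^n}=y^p=1,\ yxy^{-1}=x^{1+p^{n-1}}\rangle,\qquad n\geq3. \]
Suppose instead that $p$ does not divide $|Q|$, and let $Q_0$ be a section of $Q$. Then $\ZZ_pQ_0$ is a product of matrix rings over unramified extensions of $\ZZ_p$. Its finite indecomposable modules are the quotients $L/p^nL$ of its finitely many indecomposable projective modules $L$. All extensions of $Q_0$ by abelian $p$-groups split, so they belong to the tower family defined by the towers $((L/p^nL)\rtimes Q_0)_n$.
\end{proof}

\begin{example}
The dihedral and cyclic $2$-groups form a noetherian global family, since they lie in the union of the two infinite tower families described in the introduction. By contrast, the generalized quaternion groups form an antichain, so a noetherian global family contains only finitely many of them.
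\end{example}

The last two examples show that Theorem~\ref{thm-main} needs both closure conditions.

\begin{example}
We construct a wqo family of $p$-groups that is closed under quotients and is not noetherian.

Let $E=\langle g,h\rangle\simeq C_p^2$, and let $J$ be the augmentation ideal of $\FF_pE$. Let $S_n$ be the space of forms of degree $n$ in $\FF_p[x,y]$, with $S_{-1}=0$. Make $I_n=S_n^*\oplus S_{n-1}^*$ into an $E$-module by letting $g-1$ and $h-1$ kill the second summand, and map the first to the second by the transposes of multiplication by $x$ and $y$. Let $\U$ consist of the groups $1$ and $C_p$, and the groups $M\rtimes E$ where $M$ is a direct sum of modules $I_n$. Multiplication by $x$ gives surjections $I_{n+1}\to I_n$, so $\U$ is wqo by Higman's lemma.

By Kronecker's classification of matrix pencils~\cite[Chapter XII]{Ga}, an $\FF_pE$-module $M$ is a direct sum of modules $I_n$ if and only if $J^2M=0$ and, after extending scalars to $\overline{\FF}_p$, every nontrivial linear combination of $g-1$ and $h-1$ maps $M$ onto $JM$. This condition passes to quotient modules. It also shows that a normal subgroup of $M\rtimes E$ that is not contained in $M$ must contain $JM$, and so has elementary abelian quotient. Hence $\U$ is closed under quotients.

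For $n\geq1$ choose an irreducible form $f_n\in S_n$. Evaluation at $f_n$ is a surjective module map $I_n\to\FF_p$, so it gives a surjection
\[ \phi_n\colon I_n\rtimes E\to C_p\times E. \]
Suppose that $\phi_n=\phi_m\alpha$ with $m<n$. Then $\alpha$ is a map over $E$, so it restricts to a module map $I_n\to I_m$. On the quotients $I/JI$ and the submodules $JI$, this is dual to maps $\beta\colon S_m\to S_n$ and $\beta'\colon S_{m-1}\to S_{n-1}$ with $\beta(xu)=x\beta'(u)$ and $\beta(yu)=y\beta'(u)$. So the rational function $w=\beta(u)/u$ is the same for all monomials $u\in S_m$. Both $wx^m$ and $wy^m$ are polynomials, so $w$ is a form of degree $n-m$. But $f_n=\beta(f_m)=wf_m$, contradicting irreducibility. By Lemma~\ref{lem-necessary}, the object $e_{C_p\times E}$ is not noetherian.
\end{example}

\begin{example}
We construct a noetherian family that is closed under subgroups and does not satisfy condition (d).

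Let $\U$ consist of the groups $M\rtimes C$, where $M$ is an elementary abelian $p$-group and $C$ is a cyclic $p$-group whose elements of order $p$ act trivially. Let $u\in C$ have order $p^b>1$. Then $(u-1)^{p^{b-1}}M=0$, so for $m\in M$ we have $(mu)^{p^b}=(u-1)^{p^b-1}m=0$. It follows that every subgroup of $M\rtimes C$ splits over its intersection with $M$, and lies in $\U$.

By the Jordan normal form, $\U$ is contained in the semidirect family with $\Gamma=\ZZ_p$, with $\N$ the set of all open subgroups, and with the single module $L=\FF_p[[\Gamma]]=\FF_p[[t]]$ filtered by powers of $t$. So $\U$ is noetherian by Theorem~\ref{thm-groebner}.

Now take $|C|=p^{a+1}$ with $a\geq1$, and let $M$ be the regular representation of the quotient of order $p^a$. An abelian subgroup that centralizes $M$ has index at least $p^a$. Any other abelian subgroup meets $M$ in a subspace of codimension at least $p^a-p^{a-1}$. The groups in $\U$ therefore do not have abelian subgroups of bounded index, and (d) fails.
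\end{example}

\end{document}
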